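\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle#1\rangle}

\begin{document}

\title[A short proof of the uniqueness of slices]{A short proof of the uniqueness of spacelike hypersurfaces with constant higher order mean curvature in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Al\'ias, Impera and Rigoli showed that, in a generalized Robertson-Walker spacetime with strictly log-concave warping function and fiber curvature bounded from below, a complete spacelike hypersurface of constant $k$-mean curvature lying in a slab is a slice, provided that it has bounded mean curvature and satisfies an ellipticity condition. We give a short proof, based on Rolle's theorem and on Omori's classical maximum principle for the metric of the fiber. It needs neither of the two provisos. The compact case is treated as well.
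\end{abstract}
\maketitle

\section{Introduction}

A generalized Robertson-Walker spacetime $-I\times_\rho\p^n$ is foliated by the spacelike slices $\{t\}\times\p^n$, and each slice has all its higher order mean curvatures $H_k$ constant. It is natural to ask when there are no other spacelike hypersurfaces with some $H_k$ constant. For compact hypersurfaces this was studied by Al\'ias, Romero and S\'anchez \cite{ARS} and Montiel \cite{Mo} when $k=1$, and by Al\'ias and Colares \cite{AC} when $k\geq2$.

In \cite{AIR}, Al\'ias, Impera and Rigoli treated complete hypersurfaces. Their main result, \cite[Theorem 13]{AIR}, is the case $k\geq2$ of Theorem \ref{main} below under two more hypotheses: that $\sup|H_1|<+\infty$, and that either $k=2$ and $H_2>0$, or $k\geq3$ and there is an elliptic point. Their proof, the only one we know of, combines the operators associated to the Newton transformations into an operator $\mathcal L$, proves that $\mathcal L$ is elliptic, and computes its action on a function of the height by induction on $k$. It then bounds the curvature of the hypersurface through the Gauss equation, in order to apply to $\mathcal L$ the maximum principle for trace type operators of \cite{AIR2}.

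Here all of these steps are avoided. We apply Omori's principle \cite{Om} to the height function, using the metric pulled back from the fiber, whose curvature is bounded from below by hypothesis. If the height is not constant, this gives a number $\mu\neq0$, a point where all the principal curvatures are larger than $\mu$, and a point where they are all smaller. Rolle's theorem shows that this cannot happen when $H_k$ is constant.

The ingredients have precedents. Barreto, Coswosck and Hartmann \cite[Proposition 3.1 and Corollary 3.5]{BCH} used Omori's principle on the fiber to estimate the principal curvatures of graphs in a slab of a Riemannian warped product, and deduced a uniqueness theorem for constant mean curvature. Our geometric step is a Lorentzian counterpart of their estimate. Our algebraic step is the classical device behind the Newton--Maclaurin inequalities \cite{HLP}, together with the connectedness argument that usually accompanies G\aa rding's inequalities \cite{Ga,MR}. The contribution of this note is to observe that these two steps alone prove the theorem, and in a stronger form.

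Section \ref{prel} contains the notation, a formula for the principal curvatures and the algebraic step. In Section \ref{compact} we deduce the following statement (Theorem \ref{cpt}), which contains \cite[Theorem 5]{AIR}:
\begin{quote}\itshape
If $(\log\rho)''\leq0$, a compact spacelike hypersurface with some $H_k$ constant is a slice, unless $\rho'$ vanishes identically along it.
\end{quote}
Section \ref{complete}, which does not depend on Section \ref{compact}, is devoted to the main result (Theorem \ref{main}):
\begin{quote}\itshape
If $(\log\rho)'$ is strictly decreasing and the sectional curvature of $\p^n$ is bounded from below, a complete spacelike hypersurface which lies in a slab and has some $H_k$ constant is a slice.
\end{quote}
Section \ref{further} adapts the argument to constant quotients $H_k/H_l$.

\section{Preliminaries}\label{prel}

Manifolds are smooth, connected and without boundary. Let $I$ be an open interval, $\rho:I\to(0,+\infty)$ a smooth function and $(\p^n,g_\p)$ a Riemannian manifold. We write $-I\times_\rho\p^n$ for $I\times\p^n$ with the metric $\pair{\,,}=-dt^2+\rho(t)^2g_\p$ and Levi-Civita connection $\overline\nabla$, and we put
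\[
T=\partial_t,\qquad \cH=(\log\rho)'.
\]
A slab is a region $[t_1,t_2]\times\p^n$ with $[t_1,t_2]\subset I$.

Let $f=(h,\pi):\Sigma^n\to-I\times_\rho\p^n$ be a spacelike immersion, and set $h_*=\inf h$, $h^*=\sup h$. On $\Sigma$, the symbols $\rho$, $\rho'$, $\cH$ without an argument stand for their compositions with $h$. The induced metric is
\[
g=\rho^2g_0-dh^2,\qquad\text{where }g_0=\pi^*g_\p.
\]
Hence $g_0$ is a Riemannian metric and $\pi:(\Sigma,g_0)\to\p^n$ is a local isometry. We denote the norm, gradient and Hessian of $g_0$ by $|\cdot|_0$, $D$ and $D^2$. If $g$ is complete and $f(\Sigma)$ lies in a slab, then $g\leq Cg_0$ for a constant $C$, so \emph{$g_0$ is complete} (compare \cite{ARS}). In that case $\pi$ is onto, and $f(\Sigma)$ is a slice as soon as $h$ is constant.

Let $N$ be the future-pointing unit normal and $\Theta=\pair{N,T}\leq-1$. The vector $T+\rho^{-2}\pi_*Dh$ is normal to $\Sigma$, and normalizing it gives
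\begin{equation}\label{theta}
|\Theta|=\bigl(1-\rho^{-2}|Dh|_0^2\bigr)^{-1/2}.
\end{equation}
Let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $v\mapsto\overline\nabla_vN$. We call them the principal curvatures, and define
\[
\binom nkH_k=\sum_{i_1<\dots<i_k}\lambda_{i_1}\cdots\lambda_{i_k},\qquad H_0=1.
\]
The principal curvatures of \cite{AIR} are the $-\lambda_i$, but the $H_k$ are the same. Whether $H_k$ is constant does not depend on the orientation.

We may always \emph{reverse time}, replacing $h$ by $-h$ and $\rho(t)$ by $\rho(-t)$. This changes $\cH(t)$ into $-\cH(-t)$, the $\lambda_i$ into their negatives and $H_k$ into $(-1)^kH_k$. It preserves the hypotheses of all our theorems.

\begin{prop}\label{formula}
If $v$ is an eigenvector for $\lambda_i$ with $|v|_0=1$, then
\begin{equation}\label{lambda}
\lambda_i=|\Theta|\,\frac{D^2h(v,v)+\rho\rho'-2\cH\,dh(v)^2}{\rho^2-dh(v)^2},
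\end{equation}
and the denominator is positive.
\end{prop}

\begin{proof}
The denominator is $g(v,v)$. Let $\gamma$ be the $g_0$-geodesic with initial velocity $v$, and write $c=f\circ\gamma=(y,x)$. Then $x$ is a unit speed geodesic of $\p^n$, $\dot y(0)=dh(v)$ and $\ddot y(0)=D^2h(v,v)$. The formulas for the connection of a warped product \cite[Proposition 7.35]{ON} give
\[
\overline\nabla_{\dot c}\dot c=(\ddot y+\rho\rho')T+2\cH\dot y\,\dot x
=(\ddot y+\rho\rho'-2\cH\dot y^2)T+2\cH\dot y\,\dot c.
\]
Take the product with $N$ at the initial point. Since $\pair{\dot c,N}\equiv0$, the left-hand side gives $-\lambda_ig(v,v)$ and the right-hand side gives $(\ddot y+\rho\rho'-2\cH\dot y^2)\Theta$.
\end{proof}

The constancy of $H_k$ will be used only through the next lemma.

\begin{lemma}\label{rolle}
Suppose that $H_k$ is constant, $1\leq k\leq n$, and that $\lambda_1(q)\geq\mu>0$ at some point $q\in\Sigma$. Then $H_1\geq\mu$ on all of $\Sigma$.
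\end{lemma}

\begin{proof}
Differentiate the polynomial $\prod_{i}(s-\lambda_i)=\sum_j(-1)^j\binom njH_js^{n-j}$ in $s$ a total of $n-k$ times, and divide by $n!/k!$. By Rolle's theorem the result has all its roots in $[\lambda_1,\lambda_n]$, that is,
\begin{equation}\label{roots}
\sum_{j=0}^k(-1)^j\binom kjH_js^{k-j}=\prod_{i=1}^k(s-r_i),\qquad
\lambda_1\leq r_1\leq\dots\leq r_k\leq\lambda_n.
\end{equation}
The $r_i$ are continuous on $\Sigma$, being the ordered roots of a monic polynomial with continuous coefficients. Comparing coefficients,
\[
H_k=r_1\cdots r_k,\qquad H_1=(r_1+\dots+r_k)/k.
\]
At $q$ every $r_i$ is at least $\mu$, so the constant $H_k$ is at least $\mu^k>0$. Therefore no $r_i$ ever vanishes, and all of them are positive on the connected manifold $\Sigma$. The inequality of arithmetic and geometric means now yields $H_1\geq H_k^{1/k}\geq\mu$.
\end{proof}

\section{Uniqueness in the compact case}\label{compact}

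For $k\geq2$, the following result was obtained in \cite[Theorem 5]{AIR} for hypersurfaces lying in a slab where $\rho'$ has no zeros. Lemma \ref{rolle} reduces it to the first Minkowski formula, familiar from the case $k=1$ \cite{ARS,Mo}.

\begin{theorem}\label{cpt}
Assume that $(\log\rho)''\leq0$, and let $f:\Sigma^n\to-I\times_\rho\p^n$ be a compact spacelike hypersurface with $H_k$ constant for some $1\leq k\leq n$. If $\rho'(h)$ is not identically zero, then $f(\Sigma)$ is a slice.
\end{theorem}

\begin{proof}
Reversing time if necessary, we may suppose that $\cH(h)>0$ somewhere. As $\cH$ is nonincreasing, $\mu:=\cH(h_*)$ is positive and $\cH(h)\leq\mu$ on $\Sigma$. At a minimum point of $h$, formulas \eqref{theta} and \eqref{lambda} give $\lambda_1\geq\mu$. Hence $H_1\geq\mu$ everywhere, by Lemma \ref{rolle}.

Since $\overline\nabla_X(\rho T)=\rho'X$ for all $X$, the tangent field $\rho T+\rho\Theta N$ has $g$-divergence $n\rho(\cH-|\Theta|H_1)$. Thus
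\[
0=\int_\Sigma\rho\,(|\Theta|H_1-\cH)\geq\mu\int_\Sigma\rho\,(|\Theta|-1).
\]
So $|\Theta|\equiv1$, and $h$ is constant by \eqref{theta}.
\end{proof}

For $k\geq2$ the condition on $\rho'$ cannot be omitted. If $\rho\equiv1$ and $\p^n$ is the flat torus $\mathbb R^n/2\pi\mathbb Z^n$, the graph $t=\frac12\sin x_1$ is spacelike and has $H_2=\dots=H_n=0$.

\section{Uniqueness in the complete case}\label{complete}

When $\Sigma$ is not compact, we replace the extreme points of $h$ by the sequences of Omori's principle \cite{Om}. To keep the argument self-contained we include a proof, which uses Calabi's trick \cite{Ca} of moving the base point of the distance function. It relies only on the Hessian comparison theorem (see, e.g., \cite{Pe}): on a complete manifold with metric $g_0$ and sectional curvature at least $-\kappa^2$, $\kappa>0$, the distance $s$ from a point satisfies, off the cut locus of that point,
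\begin{equation}\label{comparison}
D^2(s^2)\leq2\kappa s\coth(\kappa s)\,g_0\leq2(1+\kappa s)\,g_0.
\end{equation}

\begin{lemma}[Omori]\label{omori}
Let $(\Sigma,g_0)$ be complete with sectional curvature at least $-\kappa^2$, and let $u\in C^2(\Sigma)$ be bounded from above. Then there are points $p_j$ and numbers $\delta_j\to0$ such that
\[
u(p_j)\to\sup u,\qquad|Du(p_j)|_0\leq\delta_j,\qquad D^2u\leq\delta_jg_0\ \text{ at }p_j.
\]
\end{lemma}

\begin{proof}
Let $r$ be the distance from a fixed point $o$. For $\eps>0$, the function $u-\eps r^2$ attains its maximum at some point $p=p_\eps$. Comparing with its value at an arbitrary fixed point shows that $u(p)\to\sup u$ as $\eps\to0$. Comparing with its value at $o$ gives $\eps r(p)^2\leq\sup u-u(o)$, so $\eps r(p)\to0$.

Let $s$ be the distance from the midpoint of a minimizing geodesic from $o$ to $p$. The point $p$ is not in the cut locus of that midpoint, so $s^2$ is smooth near $p$. Moreover $r^2\leq(s(o)+s)^2\leq2s(o)^2+2s^2$, with equalities at $p$. Hence $u-2\eps s^2$ also has a maximum at $p$. By \eqref{comparison}, at $p$ we have
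\[
|Du|_0=2\eps r(p),\qquad D^2u\leq2\eps\bigl(2+\kappa r(p)\bigr)g_0.
\]
It remains to take $\eps=1/j$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume that $(\log\rho)'$ is strictly decreasing, as is the case if $(\log\rho)''\leq0$ with equality only at isolated points, and that the sectional curvature of $\p^n$ is bounded from below. Let $f:\Sigma^n\to-I\times_\rho\p^n$ be a complete spacelike hypersurface lying in a slab, with $H_k$ constant for some $1\leq k\leq n$. Then $f(\Sigma)$ is a slice.
\end{theorem}

\begin{proof}
Suppose that $h_*<h^*$. Then there is $\mu\neq0$ with
\[
\cH(h^*)<\mu<\cH(h_*),
\]
and after reversing time if necessary we have $\mu>0$.

The metric $g_0$ is complete and locally isometric to $g_\p$, so Lemma \ref{omori} applies to $h$. Along the resulting sequence $p_j$ we have $h\to h^*$ and, by \eqref{theta}, $|\Theta|\to1$. Also $|dh(v)|\leq\delta_j$ and $D^2h(v,v)\leq\delta_j$ for every $g_0$-unit vector $v$ at $p_j$. Thus \eqref{lambda} gives
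\[
\limsup_{j\to\infty}\lambda_n(p_j)\leq\frac{\rho(h^*)\rho'(h^*)}{\rho(h^*)^2}=\cH(h^*)<\mu.
\]
In the same way, Lemma \ref{omori} applied to $-h$ gives points $q_j$ with
\[
\liminf_{j\to\infty}\lambda_1(q_j)\geq\cH(h_*)>\mu.
\]
So there are $p,q\in\Sigma$ such that
\begin{equation}\label{twopoints}
\lambda_n(p)<\mu<\lambda_1(q).
\end{equation}
By Lemma \ref{rolle}, the second inequality forces $H_1\geq\mu$ on $\Sigma$. The first gives $H_1(p)<\mu$, a contradiction. Therefore $h$ is constant.
\end{proof}

\begin{remark}
The monotonicity of $\cH$ served only to choose $\mu$. For an arbitrary warping function, the same proof shows that $\cH(h_*)\leq\cH(h^*)$ under the remaining hypotheses.
\end{remark}

\section{Further results for complete hypersurfaces}\label{further}

The other uniqueness theorem of \cite[Section 4]{AIR}, namely \cite[Theorem 12]{AIR}, concerns constant quotients $H_{i+1}/H_i$. It too follows from \eqref{twopoints}, with no bound on $H_1$ and no elliptic point.

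\begin{theorem}
Let $-I\times_\rho\p^n$ be as in Theorem \ref{main}, and let $f:\Sigma^n\to-I\times_\rho\p^n$ be a complete spacelike hypersurface lying in a slab. Suppose that, for some $0\leq l<k\leq n$, the function $H_l$ has no zeros and $H_k/H_l$ is constant. Then $f(\Sigma)$ is a slice.
\end{theorem}

\begin{proof}
If $h$ is not constant, we obtain \eqref{twopoints} with $\mu>0$ exactly as before. The constant $H_k/H_l$ is positive, as one sees at $q$, so $H_k$ has no zeros. The roots $r_i$ in \eqref{roots} are positive at $q$ and have product $H_k$, so they are positive on all of $\Sigma$. By \eqref{roots}, $H_l/H_k$ is the average of the products of $k-l$ of the numbers $1/r_1,\dots,1/r_k$. Hence $r_1^{k-l}\leq H_k/H_l\leq r_k^{k-l}$ on $\Sigma$, and
\[
\mu^{k-l}<r_1(q)^{k-l}\leq\frac{H_k}{H_l}\leq r_k(p)^{k-l}<\mu^{k-l},
\]
which is absurd.
\end{proof}

\begin{thebibliography}{99}

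\bibitem{AC} L. J. Al\'ias and A. G. Colares, \emph{Uniqueness of spacelike hypersurfaces with constant higher order mean curvature in generalized Robertson-Walker spacetimes}, Math. Proc. Cambridge Philos. Soc. \textbf{143} (2007), 703--729.

\bibitem{AIR} L. J. Al\'ias, D. Impera and M. Rigoli, \emph{Spacelike hypersurfaces of constant higher order mean curvature in generalized Robertson-Walker spacetimes}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012), 365--383. Statements are numbered as in arXiv:1109.6477.

\bibitem{AIR2} L. J. Al\'ias, D. Impera and M. Rigoli, \emph{Hypersurfaces of constant higher order mean curvature in warped products}, Trans. Amer. Math. Soc. \textbf{365} (2013), 591--621.

\bibitem{ARS} L. J. Al\'ias, A. Romero and M. S\'anchez, \emph{Uniqueness of complete spacelike hypersurfaces of constant mean curvature in generalized Robertson-Walker spacetimes}, Gen. Relativity Gravitation \textbf{27} (1995), 71--84.

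\bibitem{BCH} A. P. Barreto, F. A. Coswosck and L. Hartmann, \emph{Curvature estimates for graphs in warped product spaces}, arXiv:2011.02245.

\bibitem{Ca} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

\bibitem{Ga} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Mo} S. Montiel, \emph{Uniqueness of spacelike hypersurfaces of constant mean curvature in foliated spacetimes}, Math. Ann. \textbf{314} (1999), 529--553.

\bibitem{MR} S. Montiel and A. Ros, \emph{Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures}, in: Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. \textbf{52}, Longman, 1991, 279--296.

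\bibitem{Om} H. Omori, \emph{Isometric immersions of Riemannian manifolds}, J. Math. Soc. Japan \textbf{19} (1967), 205--214.

\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian Geometry with Applications to Relativity}, Academic Press, 1983.

\bibitem{Pe} P. Petersen, \emph{Riemannian Geometry}, 3rd ed., Springer, 2016.

\end{thebibliography}

\end{document}
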